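\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\KMS}{KMS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathrm U}

\title[Cubic maps and sharp inverse theorems]{Cubic maps between non-abelian groups and sharp inverse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
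Jamneshan and Thom computed the universal group $\Pol_2(G)$ for quadratic maps on a group $G$, and proved a $99\%$ inverse theorem for matrix-valued Gowers norms on perfect groups of bounded commutator width. We realize $\Pol_k(G)$ in every degree inside a generalized wreath product, and we compute $\Pol_3(G)$ for every group $G$. As consequences, we find all finite $G$ for which $\Pol_k(G)$ is finite, and describe $\Pol_k({\rm Sym}(n))$ for $n\ge5$ by Coxeter groups.

The same point of view gives an optimal inequality between the $U^3$- and $U^2$-norms. It yields the $99\%$ theorem for all finite perfect groups, with linear bounds. We also show that the collapse of the Gowers hierarchy fails in the $1\%$ regime on every infinite class of finite groups, which answers a question of Jamneshan and Thom. On quasirandom groups the exact threshold for $\|f\|_{U^3}^8$ is $1/2$.
\end{abstract}

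\maketitle
\tableofcontents

\section{Introduction}

For a function $f$ from a finite group $G$ to $M_n\CC$, put $(\Delta_hf)(x)=f(hx)f(x)^*$ and
\[
S_k(f):=\|f\|_{U^k}^{2^k}=\E_{x,h_1,\dots,h_k\in G}\tr\big((\Delta_{h_1}\cdots\Delta_{h_k}f)(x)\big).
\]
Here $\tr$ is the normalized trace. We write $\|a\|_2^2=\tr(a^*a)$, and $\|f\|_\infty$ for the largest operator norm of a value of $f$. Gowers and Hatami \cite{GH} showed that a bounded function with large $U^2$-norm correlates with a representation; see also \cite{DOT}. Jamneshan and Thom \cite{JT} took up the case $k\ge3$. Their starting point is that the unitary-valued functions with $S_k(f)=1$ are the polynomial maps of degree $k-1$ in the sense of Leibman \cite{Lei}.

\begin{definition}
For a map $u\colon G\to H$ between groups, let $(\Delta_hu)(x)=u(hx)u(x)^{-1}$. Constant maps have \emph{degree $0$}, and $u$ has \emph{degree $d+1$} if all $\Delta_hu$ have degree $d$. The map $u$ is \emph{unital} if $u(1)=1$.
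\end{definition}

Thus ``degree $d$'' always means ``degree at most $d$''. There is a universal unital map $\varphi\colon G\to\Pol_k(G)$ of degree $k$: every unital map of degree $k$ on $G$ factors through it by a unique homomorphism \cite{JT}*{Theorem 1.2, Remark 2.5}. Let $\omega(G)\subset\Z[G]$ be the augmentation ideal. The main structure theorem of \cite{JT}, Theorem 1.3 there, identifies $\Pol_2(G)$ as an extension
\begin{equation}\label{eq:JT}
1\to\omega(G)\otimes G^{ab}\to\Pol_2(G)\to G\to1,
\end{equation}
and the problem of higher degree is left open.

Two later papers address this problem. Alekseev and Thom \cite{AT} found a presentation of $\Pol_3(\Z/3\Z)$ and showed, with computer assistance, that it contains a non-abelian free group. They point out that a conceptual description of this group is missing. Moravec \cite{Mor} recast \eqref{eq:JT} as an exact sequence $1\to\Pol_2(G)\to G^{ab}\wr G\to G^{ab}\to1$. He also gave a presentation of a finite extension of $\Pol_3(\Z/m\Z)$, and a relative presentation of $\Pol_k(P\rtimes\Z/2\Z)$ for finite perfect $P$.

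We treat arbitrary groups. Our first result replaces the base of the wreath product by a group in which the coordinates satisfy a weaker relation than commutation.

\begin{definition}
Let $G$ be a group, $I$ a non-empty set and $d\ge0$. In the free product of copies of $G$ indexed by $I$, write $x_i$ for the $i$-th copy of $x\in G$. Let $K_d(G,I)$ be the largest quotient in which all maps $x\mapsto x_ix_j^{-1}$ have degree $d$. Define $\nabla\colon K_d(G,I)\to G$ by $\nabla(x_i)=x$, and put $N_d(G,I)=\ker\nabla$.
\end{definition}

Whenever the index set is $G$, we let $G$ act by left multiplication on the indices.

\begin{theorem}\label{thm:all}
For every group $G$ and every $d\ge0$,
\[
\Pol_{d+1}(G)\cong\{(w,g)\in K_d(G,G)\rtimes G:\ \nabla(w)=g\},
\]
and the universal map is $x\mapsto(x_1,x)$.
\end{theorem}

Each defining relation of $K_d(G,I)$ involves only two copies of $G$. For $d=2$ we can solve these relations. Given an abelian group $A$, let $\KMS(A,I)$ be the universal group generated by copies $A_i$, $i\in I$, of $A$ such that any two of them generate a nilpotent group of class at most two. For $A=\Z/p\Z$ this is the Kac--Moody--Steinberg group of the complete graph on $I$, introduced by Ershov and Jaikin-Zapirain \cite{EJ}. Write $\gamma_j(G)$ for the lower central series, $G'=\gamma_2(G)$, and
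\[
R(G):=\gamma_4(G)\cdot\big\langle[g,x]^n:\ g,x\in G,\ n\ge1,\ g^n,x^n\in G'\big\rangle.
\]
Then $\gamma_4(G)\le R(G)\le\gamma_3(G)$, and $G'/R(G)$ is abelian. Our main theorem is the cubic counterpart of \eqref{eq:JT}.

\begin{theorem}\label{thm:cubic}
For every group $G$ there is an exact sequence
\[
1\to\omega(G)\otimes\frac{G'}{R(G)}\to\Pol_3(G)\to\KMS(G^{ab},G)\rtimes G\to G^{ab}\to1,
\]
whose last map is $(w,g)\mapsto\nabla(w)\bar g^{-1}$. The group $\Pol_3(G)$ acts on the first term through $G$, by left multiplication on $\omega(G)$ and trivially on $G'/R(G)$.
\end{theorem}

The extension itself is identified in Remark \ref{rem:ext}. The first term vanishes exactly when $\gamma_2(G)=\gamma_3(G)$, for instance when $G$ is abelian or $G^{ab}$ is cyclic. In particular, the group of Alekseev and Thom is commensurable with the Kac--Moody--Steinberg group of type $\tilde A_2$ over $\mathbb F_3$. For finite cyclic $G$ the theorem overlaps with Moravec's presentation, and we claim no priority in that case.

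In Section \ref{sec:cons} we draw two consequences that hold in all higher degrees.

\begin{corollary}\label{cor:cox}
Suppose that $G$ has a perfect subgroup of index two, as ${\rm Sym}(n)$ does for $n\ge5$. For $k\ge2$, the group $\Pol_k(G)$ is a subgroup of index two in $W\rtimes G$, where $W$ is the Coxeter group
\[
W=\big\langle s_i,\ i\in G\ \big|\ s_i^2,\ (s_is_j)^{2^{k-1}}\big\rangle.
\]
It consists of the pairs $(w,g)$ in which $w$ and $g$ have the same parity.
\end{corollary}

\begin{corollary}\label{cor:finite}
Let $G$ be finite and $k\ge3$. If $G$ is perfect or of order two, then $\Pol_k(G)$ is finite. Otherwise $\Pol_k(G)$ contains a non-abelian free group. If $|G^{ab}|$ is even and $|G|>2$, then $\Pol_k(G)$ is large, i.e., a subgroup of finite index maps onto a non-abelian free group.
\end{corollary}

Moravec \cite{Mor} had obtained non-amenability when $3$ divides $|G^{ab}|$, and largeness for $G=P\rtimes\Z/2\Z$ with $P\ne1$ perfect and $k$ sufficiently large.

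We now return to the Gowers norms. By \cite{JT}*{Theorem 1.8}, a bounded function on a finite perfect group with $S_k(f)$ close to $1$ is close to a representation, with bounds that depend on the commutator width. The following inequality removes this dependence.

\begin{theorem}\label{thm:gap}
Let $G\ne1$ be a finite group, let $D$ be the least dimension of a non-trivial irreducible representation, and put $\kappa=\frac12(1-D^{-2})$. For $f\colon G\to M_n\CC$ with $\|f\|_\infty\le1$ and $k\ge3$,
\[
1-S_k(f)\ \ge\ \kappa^{k-2}\big(1-S_2(f)\big).
\]
For $k=3$ and each $G$, no larger constant works for all $n$.
\end{theorem}

\begin{theorem}\label{thm:inverse}
Let $G\neq1$ be a finite perfect group, and let $f\colon G\to M_n\CC$ satisfy $\|f\|_\infty\le1$.
\begin{itemize}
\item[(i)] Suppose that $k\ge2$ and $S_k(f)\ge1-\varepsilon$, and put $\eta=(8/3)^{k-2}\varepsilon$. There are an integer $n'\in[n,(1+2\eta)n]$, a homomorphism $\rho\colon G\to\UU(n')$ and $w\in\UU(n')$ with
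\[
\E_x\|(f(x)\oplus1_{n'-n})-\rho(x)w\|_2^2\le15\eta.
\]
\item[(ii)] Suppose that $S_3(f)\ge\frac12(1+D^{-2})+c$ with $c>0$. There are a unitary representation $\rho$ of dimension $m\le n/c$ and contractions $a\colon\CC^m\to\CC^n$, $b\colon\CC^n\to\CC^m$ with $\E_x\tr(f(x)^*a\rho(x)b)\ge c$.
\end{itemize}
\end{theorem}

The constant $w$ takes the place of the normalization by $f(1)$ in \cite{JT}. Such a change is needed, since a single value of $f$ has almost no effect on $S_k(f)$.

Jamneshan and Thom ask whether the collapse of $U^k$ to $U^2$ persists in the $1\%$ regime for suitable classes of groups. With bounds independent of $n$, it persists for no infinite class. Perfectness cannot be dropped in the $99\%$ regime either, even if all polynomial maps are admitted as models.

\begin{theorem}\label{thm:counter}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] There are $n$ and $f\colon G\to\UU(n)$ with $S_k(f)>1/2$ for all $k\ge3$ and $S_2(f)<2/|G|$. For all unitary representations $\rho$ and contractions $a,b$, this function satisfies
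\[
|\E_x\tr(f(x)^*a\rho(x)b)|<(2/|G|)^{1/4}.
\]
\item[(ii)] If $G$ is not perfect and $k\ge3$, there are $n$ and $f\colon G\to\UU(n)$ with $S_k(f)\ge1-1/|G|$ such that
\[
\E_x\|(f(x)\oplus1_{n'-n})-q(x)\|_2\ge4^{-k}/3
\]
for all $n\le n'\le2n$ and all maps $q\colon G\to\UU(n')$ of degree $k-1$.
\end{itemize}
\end{theorem}

Hence, as $D\to\infty$, the value of $S_3$ beyond which correlation with a representation is forced is exactly $1/2$. For $k\ge4$ our results place this threshold in $[1/2,\,1-2^{2-k}]$, and we do not determine it. Theorems \ref{thm:gap} and \ref{thm:inverse} are proved in Section \ref{sec:gowers}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Basic results}

We use the conventions $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$ and $[a,b,c]=[[a,b],c]$. Products and inverses of maps are pointwise, and tensor products of abelian groups are over $\Z$.

\begin{lemma}\label{lem:inv}
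If $u\colon G\to H$ has degree $d\ge0$, then so does $v(x)=c\,u(gx)\,c'$, for all $g\in G$ and $c,c'\in H$.
\end{lemma}
\begin{proof}
Use induction on $d$ and $(\Delta_hv)(x)=c\,(\Delta_{ghg^{-1}}u)(gx)\,c^{-1}$.
\end{proof}

Following \cite{JT}, we attach to a unital map $u$ the unital maps
\[
\beta_h(x):=u(h)^{-1}u(hx)u(x)^{-1},\qquad h\in G.
\]
By Lemma \ref{lem:inv}, $u$ has degree $d+1$ if and only if all $\beta_h$ have degree $d$. In particular, $u$ has degree one if and only if it is a homomorphism, and $u$ is quadratic if and only if all $\beta_h$ are homomorphisms. For any unital $u$ we have
\begin{equation}\label{eq:beta}
\beta_g(h)^{-1}\beta_g(hx)=u(h)\,\beta_{gh}(x)\beta_h(x)^{-1}\,u(h)^{-1},
\end{equation}
since both sides equal $u(h)u(gh)^{-1}u(ghx)u(hx)^{-1}$.

Fix $o\in I$, with $o=1$ if $I=G$. A \emph{$d$-family} is a family $(u_i)_{i\in I}$ of unital maps $G\to H$ such that $u_o=1$ and all $u_iu_j^{-1}$ have degree $d$. The maps $x\mapsto x_ix_o^{-1}$ form a $d$-family in $N_d(G,I)$. The next lemma shows that it is universal. Its proof is a variant of the Kaloujnine--Krasner embedding into a wreath product.

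\begin{lemma}\label{lem:family}
The elements $x_ix_o^{-1}$ generate $N_d(G,I)$. For every $d$-family $(u_i)$ in $H$ there is a homomorphism $N_d(G,I)\to H$ with $x_ix_o^{-1}\mapsto u_i(x)$.
\end{lemma}
\begin{proof}
We have $g_o(x_ix_o^{-1})g_o^{-1}=(g_ig_o^{-1})^{-1}(gx)_i(gx)_o^{-1}$. So the subgroup generated by the $x_ix_o^{-1}$ is normalized by the $o$-th copy of $G$, and together they generate $K_d(G,I)$. This subgroup is therefore $\ker\nabla$.

Let the free product act on $H\times G$ from the right by
\[
(a,g)\cdot x_i=\big(a\,u_i(g)^{-1}u_i(gx),\,gx\big).
\]
The group $H^G$ acts faithfully on the same set by $(a,g)\cdot\xi=(a\xi(g),g)$. The element $x_ix_j^{-1}$ acts as the $\xi\in H^G$ given by
\[
\xi(g)=u_i(g)^{-1}\,(u_iu_j^{-1})(gx)\,u_j(g).
\]
By Lemma \ref{lem:inv}, each coordinate has degree $d$ as a function of $x$. Hence the action factors through $K_d(G,I)$ and gives a homomorphism $N_d(G,I)\to H^G$. Now evaluate at $g=1$.
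\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $P$ be the set in the statement. It is a subgroup because $\nabla$ is $G$-invariant, and its projection onto $G$ has kernel $N=N_d(G,G)$. For $\psi(x)=(x_1,x)$ we compute
\begin{equation}\label{eq:model}
\psi(h)^{-1}\psi(hx)\psi(x)^{-1}=x_{h^{-1}}x_1^{-1}\in N.
\end{equation}
So $\psi$ has degree $d+1$, and it is classified by a homomorphism $\alpha\colon\Pol_{d+1}(G)\to P$ over $G$.

Let the maps $\beta_h$ belong to the universal map $\varphi$, and let $B$ be the subgroup generated by their values. Fix $h$ and let $g,x$ vary. The elements $\beta_g(h)^{-1}\beta_g(hx)$ generate $B$, as one sees by first taking $x=h^{-1}$. So do the elements $\beta_{gh}(x)\beta_h(x)^{-1}$, as one sees by first taking $g=h^{-1}$. By \eqref{eq:beta}, $\varphi(h)$ normalizes $B$. Since $\varphi(G)$ generates $\Pol_{d+1}(G)$, the subgroup $B$ is normal. Modulo $B$ the map $\varphi$ is a homomorphism, so $B$ is the kernel of $\Pol_{d+1}(G)\to G$.

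The map
\[
\beta_h(x)\beta_g(x)^{-1}=\varphi(h)^{-1}(\Delta_{hg^{-1}}\varphi)(gx)\,\varphi(g)
\]
has degree $d$ in $x$. Thus $(\beta_{i^{-1}})_{i\in G}$ is a $d$-family, and Lemma \ref{lem:family} gives a surjection $\sigma\colon N\to B$. By \eqref{eq:model}, $\alpha\sigma$ is the identity of $N$. Hence $\alpha$ maps $B$ isomorphically onto $N$, and $\alpha$ is an isomorphism.
\end{proof}

\begin{example}\label{ex:quad}
The pointwise inverse of a homomorphism is a homomorphism if and only if its range is abelian, and a product of two homomorphisms is one if and only if their ranges commute; compare \cite{JT}*{Lemma 2.3}. So a $1$-family is a family of homomorphisms with commuting abelian ranges and $u_o=1$. The case $d=1$ thus recovers \eqref{eq:JT}: the kernel of $\Pol_2(G)\to G$ is the direct sum of the groups $\beta_h(G)\cong G^{ab}$, $h\ne1$.
\end{example}

\section{The computation of \texorpdfstring{$\Pol_3(G)$}{Pol3(G)}}

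In this section $A=G^{ab}$, $R=R(G)$ and $\omega=\omega(G)$. Let $u$ be a unital quadratic map on $G$. By Example \ref{ex:quad}, the elements $\beta_h(x)$ commute with one another, and each $\beta_h$ vanishes on $G'$. Together with \eqref{eq:beta} this gives
\begin{align}
u(hz)&=u(h)u(z)\qquad(h\in G,\ z\in G'),\label{eq:q1}\\
\beta_{gh}(x)&=\beta_g(x)^{u(h)}\beta_h(x).\label{eq:q2}
\end{align}
We call $u$ \emph{two-sided} if $u^{-1}$ is quadratic as well. All quotients $u_iu_j^{-1}$ in a $2$-family are two-sided. The main step is to find which elements of $G'$ are detected by two-sided maps.

\begin{lemma}\label{lem:crit}
Let $u\colon G\to H$ be a unital quadratic map whose values generate $H$. Then $u$ is two-sided if and only if
\begin{itemize}
\item[(i)] $u(G')$ is central in $H$, and
\item[(ii)] $[\beta_g(x),u(h)]=u([g,x,h])$ for all $g,x,h\in G$.
\end{itemize}
In this case $u(R)=1$.
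\end{lemma}
\begin{proof}
If $u$ is two-sided, then \eqref{eq:q1} for $u^{-1}$ gives $u(hz)=u(z)u(h)$, and (i) follows. So we assume (i) from now on.

Let $\beta'_x$ be the maps attached to $u^{-1}$. By definition,
\[
u(hx)=u(h)\beta_h(x)u(x),\qquad u(xh)=u(h)\beta'_x(h)^{-1}u(x).
\]
Since $hx=xh[h,x]$, we obtain from \eqref{eq:q1} and (i) that
\begin{equation}\label{eq:split}
\beta'_x(h)=u([h,x])\,\beta_h(x)^{-1}.
\end{equation}
All these elements lie in one abelian subgroup. The identity
\begin{equation}\label{eq:comm}
[gh,x]=[g,x]\,[g,x,h]\,[h,x]
\end{equation}
and \eqref{eq:q2} now give
\[
\beta'_x(gh)=\beta'_x(g)\,\beta'_x(h)\;u([g,x,h])\,[\beta_g(x),u(h)]^{-1}.
\]
Thus $u^{-1}$ is quadratic if and only if (ii) holds.

Suppose that $u$ is two-sided, so that each $\beta'_x$ also vanishes on $G'$. For $z\in G'$, \eqref{eq:split} shows that $\beta_z(x)=u([z,x])$, which is central. Hence $u([z,x,h])=1$ by (ii). The elements $[z,x,h]$ generate $\gamma_4(G)$. If $g^n,x^n\in G'$, then \eqref{eq:split} gives $u([g,x]^n)=\beta'_x(g^n)\beta_g(x^n)=1$. As $u$ is a homomorphism on $G'$, it vanishes on $R$.
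\end{proof}

\begin{proposition}\label{prop:exist}
For every $z_0\in G'\setminus R$ there is a two-sided quadratic map $u$ on $G$ with $u(z_0)\ne1$.
\end{proposition}
\begin{proof}
Choose a homomorphism $\chi\colon G'\to\mathbb R/\Z$ with $\chi(R)=0$ and $\chi(z_0)\ne0$. The elements $h-1$, $h\ne1$, form a basis of $\omega$. So there is a homomorphism
\[
\zeta\colon\omega\otimes\omega\to\mathbb R/\Z,\qquad\zeta\big((h-1)\otimes(x-1)\big)=\chi([h,x]).
\]
Since $(g-1)(h-1)=(gh-1)-(g-1)-(h-1)$, equation \eqref{eq:comm} yields
\begin{equation}\label{eq:zeta}
\zeta\big((g-1)(h-1)\otimes(x-1)\big)=\chi([g,x,h]).
\end{equation}
The right side is additive in each of $g,x,h$, because $\chi$ vanishes on $\gamma_4(G)$. Additivity in $x$ shows that $\zeta$ vanishes on $\omega^2\otimes\omega^2$.

Consider the subgroups $X=\omega\otimes\omega^2$ and $Y=\omega^2\otimes\omega$ of $\omega\otimes\omega$. We claim that $\zeta(X\cap Y)=0$. Recall that $g-1\mapsto\bar g$ identifies $\omega/\omega^2$ with $A$. Therefore
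\[
(X\cap Y)/(\omega^2\otimes\omega^2)=\ker(\omega^2\otimes A\to\omega\otimes A).
\]
This kernel is generated by the elements $(n(g-1))\otimes\bar x$ with $g^n,x^n\in G'$. Indeed, by passing to direct limits and direct sums, one may replace the second factor $A$ by a cyclic subgroup $\langle\bar x\rangle$. If this subgroup is infinite, the kernel is zero. If it has order $n$, the kernel is $(\omega^2\cap n\omega)/n\omega^2$, whose elements are represented by $n(g-1)$ with $g^n\in G'$. For such $g,x,n$ we have $\zeta(n(g-1)\otimes(x-1))=\chi([g,x]^n)=0$, which proves the claim.

Consequently there is a homomorphism on $X+Y$ that equals $0$ on $X$ and $\zeta$ on $Y$. It extends to $\omega\otimes\omega$, since $\mathbb R/\Z$ is divisible. Dividing by $X$, we obtain $\theta\colon\omega\otimes A\to\mathbb R/\Z$ with
\begin{equation}\label{eq:theta}
\theta(a\otimes\bar x)=\zeta(a\otimes(x-1))\qquad(a\in\omega^2,\ x\in G).
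\end{equation}

Now let $\varphi\colon G\to\Pol_2(G)$ be the universal quadratic map. By Example \ref{ex:quad}, we may identify the kernel of $\Pol_2(G)\to G$ with $\omega\otimes A$ so that $\beta_h(x)=(h-1)\otimes\bar x$. By \eqref{eq:q2}, the conjugation $l\mapsto l^{\varphi(h)}$ then becomes right multiplication by $h$ on $\omega$. Let $L$ be the image of $\omega^2\otimes A$, a normal subgroup of $\Pol_2(G)$. It contains $[\beta_g(x),\varphi(h)]=(g-1)(h-1)\otimes\bar x$. It also contains $\beta_z(x)$ for $z\in G'$, because $z-1\in\omega^2$. By \eqref{eq:zeta} and \eqref{eq:theta},
\begin{equation}\label{eq:values}
\theta([\beta_g(x),\varphi(h)])=\chi([g,x,h]),\qquad\theta(\beta_z(x))=\chi([z,x]).
\end{equation}
The first expression is additive in $h$, so $\theta$ vanishes on the image of $\omega^3\otimes A$. This means that $\theta|_L$ is invariant under conjugation.

By \eqref{eq:q1}, $\varphi$ restricts to a homomorphic section over $G'$. So $M=\varphi(G')L$ is a semidirect product, and
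\[
\Xi\colon M\to\mathbb R/\Z,\qquad\Xi(\varphi(z)l)=\chi(z)+\theta(l),
\]
is a homomorphism. Evaluating $\varphi$ at $zx=xz^x$ gives
\[
\varphi(x)\varphi(z^x)\varphi(x)^{-1}=\varphi(z)\beta_z(x)\qquad(z\in G').
\]
By \eqref{eq:values}, $\Xi$ takes the value $\chi(z)+\chi([z,x])=\chi(z^x)$ on the right side. Thus conjugation by $\varphi(x)$ maps $M$ onto itself and preserves $\Xi$. It follows that $\ker\Xi$ is normal in $\Pol_2(G)$, and that $M/\ker\Xi$ is central in the quotient.

Let $u$ be $\varphi$ modulo $\ker\Xi$. We have just verified condition (i) of Lemma \ref{lem:crit}, and condition (ii) is the first equation in \eqref{eq:values}. Finally, $u(z_0)\ne1$ because $\Xi(\varphi(z_0))=\chi(z_0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:kms}
For every abelian group $A$ we have $K_2(A,I)=\KMS(A,I)$.
\end{lemma}
\begin{proof}
Let $a,b\colon A\to H$ be homomorphisms and $u=ab^{-1}$. Then
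\[
\beta_h(x)=b(h)a(x)b(h)^{-1}a(x)^{-1},\qquad\beta_h(xy)=\beta_h(x)\,a(x)\beta_h(y)a(x)^{-1}.
\]
So $u$ is quadratic if and only if $a(A)$ centralizes all commutators between $a(A)$ and $b(A)$. Likewise, $u^{-1}=ba^{-1}$ is quadratic if and only if $b(A)$ centralizes them. Both hold exactly when $\langle a(A),b(A)\rangle$ has class at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We first work with an arbitrary index set $I$. The maps $q_{ij}(x)=x_ix_j^{-1}\in K_2(G,I)$ are two-sided. For $z\in G'$ and $g\in G$, equation \eqref{eq:q1} and Lemma \ref{lem:crit}(i) give
\[
g_i\,q_{ij}(z)\,g_i^{-1}=q_{ij}(gz)q_{ij}(g)^{-1}=q_{ij}(z).
\]
Hence $q_{ij}(z)=q_{li}(z)^{-1}q_{lj}(z)$ commutes with $g_l$ for every $l\in I$, so it is central. As the $q_{io}$ are homomorphisms on $G'$ that vanish on $R$, they define a homomorphism
\[
\iota\colon\bigoplus_{i\ne o}G'/R\to N_2(G,I)
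\]
with central image $Z$.

Suppose that an element of the direct sum has a non-trivial $l$-th coordinate $z_0R$. Take $u$ from Proposition \ref{prop:exist}, and put $u_l=u$ and $u_i=1$ for $i\ne l$. This is a $2$-family. The homomorphism of Lemma \ref{lem:family} sends the image of our element to $u(z_0)\ne1$. Thus $\iota$ is injective.

The natural map $N_2(G,I)\to N_2(A,I)$ is surjective and kills $Z$. Modulo $Z$, the maps $q_{io}$ are constant on the cosets of $G'$ by \eqref{eq:q1}, so they form a $2$-family on $A$. Lemma \ref{lem:family} therefore gives an inverse $N_2(A,I)\to N_2(G,I)/Z$. We have obtained a central extension
\begin{equation}\label{eq:central}
1\to\bigoplus_{i\ne o}G'/R\to N_2(G,I)\to N_2(A,I)\to1.
\end{equation}

Now take $I=G$. By Theorem \ref{thm:all} and Lemma \ref{lem:kms}, there is a homomorphism $\Pol_3(G)\to\KMS(A,G)\rtimes G$ over $G$. By \eqref{eq:central}, its kernel is $Z$ and its image is $\{(w,g):\nabla(w)=\bar g\}$. The map $(i-j)\otimes zR\mapsto z_iz_j^{-1}$ identifies $\omega\otimes G'/R$ with $Z$. Since $Z$ is central in $K_2(G,G)$, conjugation by $(w,g)$ sends $z_iz_j^{-1}$ to $z_{gi}z_{gj}^{-1}$. This is the stated action.
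\end{proof}

\begin{remark}\label{rem:ext}
The proof also identifies the extension \eqref{eq:central}. Let $Q(G)$ be the quotient of $\Pol_2(G)$ by the relations (i) and (ii) of Lemma \ref{lem:crit}. It is universal for two-sided maps, so it equals $N_2(G,I)$ when $|I|=2$. For general $I$, the families with a single non-trivial member give a homomorphism $N_2(G,I)\to\bigoplus_{i\ne o}Q(G)$. It carries $Z$ isomorphically onto the kernel of $\bigoplus Q(G)\to\bigoplus Q(A)$. Hence $N_2(G,I)$ is the fibre product of $N_2(A,I)$ and $\bigoplus Q(G)$ over $\bigoplus Q(A)$.
\end{remark}

\section{Computations and consequences in higher degree}\label{sec:cons}

\begin{example}
Let $F$ be free of rank $r$. Since $F^{ab}$ is torsion-free and $F''\le\gamma_4(F)$, we have $R(F)=\gamma_4(F)$. By Witt's formula, the first term in Theorem \ref{thm:cubic} is a sum of $\binom r2+(r^3-r)/3$ copies of $\omega(F)$.
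\end{example}

\begin{proof}[Proof of Corollary \ref{cor:cox}]
The perfect subgroup of index two is $G'$. Suppose that $u$ and $u^{-1}$ are polynomial maps on $G$, and fix $x\in G$. The map $v(z)=u(xz)u(x)^{-1}$ on $G'$ and its pointwise inverse are unital and polynomial. Unital polynomial maps on perfect groups are homomorphisms \cite{JT}*{Corollary 1.5}. So $v$ is a homomorphism with abelian range, and $v=1$. Hence every $d$-family on $G$ comes from $\Z/2\Z$, and $N_d(G,G)\to N_d(\Z/2\Z,G)$ is an isomorphism by Lemma \ref{lem:family}.

If a unital map on $\Z/2\Z$ sends the generator $s$ to $a$, then $\beta_s(s)=a^{-2}$. By induction, the map has degree $d$ if and only if $a^{2^d}=1$. Thus $K_{k-1}(\Z/2\Z,G)=W$, and Theorem \ref{thm:all} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
If $G$ is perfect, then $\Pol_k(G)=G$ by the result just quoted. If $|G|=2$, the preceding computation gives $\Pol_k(G)=\Z/2^k\Z$.

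In the remaining cases, choose a surjection of sets $G\to I=\{1,2,3\}$ and a surjective homomorphism $G\to\Z/p\Z$, where $p$ is any prime dividing $|G^{ab}|$. The group $\Pol_k(G)$ maps onto $\Pol_3(G)$. The finite index subgroup $N_2(G,G)$ of the latter maps onto $N_2(\Z/p\Z,I)$, which has index $p$ in $K=\KMS(\Z/p\Z,I)$. It suffices to show that $K$ is large for $p=2$ and contains a non-abelian free group for odd $p$.

For $p=2$, $K$ is the hyperbolic triangle reflection group of type $(4,4,4)$. It has a finite index surface subgroup of genus at least two, so it is large.

For odd $p$, we use the standard representation of type $\tilde A_2$. Send the three generators to the elementary matrices $e_{12}(t)$, $e_{23}(t)$, $e_{31}(t)$ in ${\rm SL}_3(\mathbb F_p[t])$. Any two of these generate a group of class two, so this defines a homomorphism on $K$. Its image contains $e_{12}(t)$ and $[e_{23}(t),e_{31}(t)]=e_{21}(t^2)$. Let $\Omega_1,\Omega_2\subset\mathbb F_p[t]^2$ be the sets of vectors whose first, respectively second, entry has strictly larger degree than the other. Non-trivial powers of $e_{12}(t)$ map $\Omega_2$ into $\Omega_1$, and non-trivial powers of $e_{21}(t^2)$ map $\Omega_1$ into $\Omega_2$. By the ping-pong lemma the two matrices generate $\Z/p\Z*\Z/p\Z$, which contains a non-abelian free group.
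\end{proof}

\section{A sharp inverse theorem for matrix-valued Gowers norms}\label{sec:gowers}

From now on $G$ is finite. Directly from the definition,
\begin{equation}\label{eq:rec}
S_1(f)=\|\E_xf(x)\|_2^2,\qquad S_{k+1}(f)=\E_hS_k(\Delta_hf).
\end{equation}
Hence $0\le S_k(f)\le1$ if $\|f\|_\infty\le1$. As in Lemma \ref{lem:inv}, $S_k$ is unchanged by left translation and by multiplication with constant unitaries. On a block diagonal function, $S_k$ is the mean of its values on the blocks, weighted by dimension. We write $F^*$ for the pointwise adjoint of $F$.

The argument in \cite{JT} rests on the fact that a homomorphism whose pointwise inverse is a homomorphism has abelian range. We prove a sharp quantitative form of this fact.

\begin{proposition}\label{prop:key}
Let $G\ne1$ and let $F\colon G\to M_n\CC$ satisfy $\|F\|_\infty\le1$. Then
\[
S_2(F)+S_2(F^*)\le2S_1(F)+(1+D^{-2})\big(1-S_1(F)\big).
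\]
\end{proposition}
\begin{proof}
Let $\rho$ run through the irreducible unitary representations of $G$, and expand
\[
F(x)=\sum_\rho\sum_{i,j=1}^{d_\rho}\sqrt{d_\rho}\,\rho_{ij}(x)\,C^\rho_{ij},\qquad C_{ij}^\rho\in M_n\CC.
\]
We omit the superscript $\rho$. Put $X_\rho=\sum_{i,j}C_{ij}C_{ij}^*$, $Y_\rho=\sum_{i,j}C_{ij}^*C_{ij}$ and $m_\rho=\tr X_\rho=\tr Y_\rho$. By Schur orthogonality, $\sum_\rho X_\rho=\E FF^*\le1$ and $\sum_\rho Y_\rho=\E F^*F\le1$. So $0\le X_\rho,Y_\rho\le1$ and $\sum_\rho m_\rho\le1$. For the trivial representation, $m_\rho=S_1(F)$.

We have $S_2(F)=\E_h\|\E_xF(hx)F(x)^*\|_2^2$. The trace property and the substitution $x=yg$ give
\begin{align*}
S_2(F^*)&=\E_{h,x,y}\tr\big(F(x)F(y)^*F(hy)F(hx)^*\big)\\
&=\E_g\|\E_yF(yg)F(y)^*\|_2^2.
\end{align*}
By Schur orthogonality,
\begin{align*}
\E_xF(hx)F(x)^*&=\sum_\rho\sum_{i,k}\rho_{ik}(h)\sum_jC_{ij}C_{kj}^*,\\
\E_yF(yg)F(y)^*&=\sum_\rho\sum_{j,l}\rho_{lj}(g)\sum_iC_{ij}C_{il}^*.
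\end{align*}
Using it once more, we get $S_2(F)+S_2(F^*)=\sum_\rho s_\rho$, where
\[
s_\rho=\frac1{d_\rho}\sum_{i,k}\Big\|\sum_jC_{ij}C_{kj}^*\Big\|_2^2+\frac1{d_\rho}\sum_{j,l}\Big\|\sum_iC_{ij}C_{il}^*\Big\|_2^2.
\]

Fix $\rho$ and put $d=d_\rho$. Consider the vector
\[
T=\sum_{i,j,k,l}e_{ik}\otimes e_{jl}\otimes C_{ij}C_{kl}^*
\]
in the Hilbert space $M_d\CC\otimes M_d\CC\otimes M_n\CC$. Here the matrix units of $M_d\CC$ are orthonormal, and $M_n\CC$ carries the norm $\|\cdot\|_2$. Let $P_1$ and $P_2$ be the orthogonal projections onto $\CC1_d$ in the first and second factor. The two terms of $s_\rho$ are $\|P_2T\|^2$ and $\|P_1T\|^2$. Moreover,
\[
\|T\|^2=\tr(Y_\rho^2),\qquad\|P_1P_2T\|^2=d^{-2}\tr(X_\rho^2).
\]
The projections commute, so $P_1+P_2\le1+P_1P_2$. Therefore
\[
s_\rho\le\tr(Y_\rho^2)+d^{-2}\tr(X_\rho^2)\le(1+d^{-2})\,m_\rho.
\]
Summing over $\rho$ finishes the proof.
\end{proof}

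For optimality we need a unitary form of the construction behind Theorem \ref{thm:all}. It produces a function whose derivatives are assembled from the quotients of a given family.

\begin{lemma}\label{lem:int}
Let $u_i\colon G\to\UU(m)$, $i\in G$, be arbitrary maps. There is a function $f\colon G\to\UU(m|G|)$ such that, for all $k\ge1$ and $h\in G$,
\[
S_k(\Delta_hf)=\E_jS_k(u_{hj}u_j^*),\qquad S_{k+1}(f)=\E_{i,j}S_k(u_iu_j^*).
\]
\end{lemma}
\begin{proof}
On $\ell^2(G)\otimes\CC^m$ put $f(x)(\delta_i\otimes\xi)=\delta_{xi}\otimes u_{xi}(i^{-1})\xi$. Then
\[
f(hx)f(x)^*(\delta_j\otimes\xi)=\delta_{hj}\otimes(u_{hj}u_j^*)(j^{-1}x)\,\xi.
\]
Up to a constant unitary factor, $\Delta_hf$ is thus block diagonal, and its blocks are left translates of the maps $u_{hj}u_j^*$. This gives the first formula. The second follows from \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
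We have $(\Delta_hf)(x)^*=(\Delta_{h^{-1}}f)(hx)$. Hence both $S_2(\Delta_hf)$ and $S_2((\Delta_hf)^*)$ have mean $S_3(f)$. Applying Proposition \ref{prop:key} to $F=\Delta_hf$ and averaging over $h$ gives
\[
2S_3(f)\le2S_2(f)+(1+D^{-2})(1-S_2(f)).
\]
Equivalently, $1-S_3(f)\ge\kappa(1-S_2(f))$. Apply this to the iterated derivatives of $f$ and average. By \eqref{eq:rec} we get $1-S_{j+1}(f)\ge\kappa(1-S_j(f))$ for all $j\ge2$, and the inequality follows.

Now let $\rho$ be a non-trivial irreducible representation of dimension $D$. Then $S_1(\rho)=S_1(\rho^*)=0$ and $S_2(\rho)=1$. By Schur's lemma,
\[
S_2(\rho^*)=\E_h\|\E_x\rho(x^{-1}h^{-1}x)\|_2^2=\E_h|\tr\rho(h)|^2=D^{-2}.
\]
Apply Lemma \ref{lem:int} with $u_1=\rho$ and $u_i=1$ for $i\ne1$. With $\tau=(|G|-1)/|G|^2$, we find
\[
1-S_2(f)=2\tau,\qquad1-S_3(f)=\tau(1-D^{-2}).
\]
So the constant $\kappa$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
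Since $G$ is perfect, $D\ge2$ and $\kappa\ge3/8$. In case (i), Theorem \ref{thm:gap} gives $S_2(f)\ge1-\eta$, and we apply Lemma \ref{lem:GH}(b). In case (ii), we have $\kappa(1-S_2(f))\le1-S_3(f)\le\kappa-c$. Hence $S_2(f)\ge2c$, and we apply Lemma \ref{lem:GH}(a) with $t=c$.
\end{proof}

\section{Counterexamples to stronger inverse theorems}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
Let $N=|G|$, let $\lambda$ be the regular representation, and choose a bijection $\ell\colon G\to\{1,\dots,N\}$. Apply Lemma \ref{lem:int} to
\[
u_i(x)=\lambda(x)^{\otimes\ell(i)}\otimes1^{\otimes(N-\ell(i))}.
\]
If $\ell(i)\ge\ell(j)$, then $u_iu_j^*$ is a representation, so $S_{k-1}(u_iu_j^*)=1$ for $k\ge3$. More than half of all pairs are of this kind. Hence $S_k(f)>1/2$.

If $i\ne j$, then $u_iu_j^*$ or its pointwise adjoint is a multiple of the regular representation, so $S_1(u_iu_j^*)=1/N$. Thus $S_2(f)=2/N-1/N^2$. The bound on correlations follows from Lemma \ref{lem:GH}(c).
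\end{proof}

For part (ii) we construct a function that is bad in very few directions $h$. The Gowers norm hardly notices these, whereas closeness to a polynomial map controls every direction.

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Choose a surjective homomorphism $\chi\colon G\to\Z/p\Z$ with $p$ prime. We first find $v\colon\Z/p\Z\to S^1$ with
\begin{equation}\label{eq:v}
S_{k-1}(v)\le1-2^{1-k}.
\end{equation}
Choose the values of $v$ independently and uniformly at random. Each value of $\Delta_{t_1}\cdots\Delta_{t_{k-1}}v$ is a Laurent monomial in the values of $v$. Its exponents are the coefficients of $\prod_i(X^{t_i}-1)\in\Z[X]/(X^p-1)$. If all $t_i\ne0$, this product does not vanish at a primitive $p$-th root of unity, so the monomial has expectation zero. Hence the expectation of $S_{k-1}(v)$ is at most $1-(1-1/p)^{k-1}$, and some $v$ satisfies \eqref{eq:v}.

On $\ell^2(\Z/p\Z)$ let $(\sigma\xi)(s)=\xi(s+1)$, regard $v$ as a multiplication operator, and put $\tau=v\sigma v^*$. Then $\sigma^t\tau^{-t}$ is diagonal with entries $v(s+t)\overline{v(s)}$. Therefore the function $x\mapsto\sigma^{\chi(x)}\tau^{-\chi(x)}$ on $G$ has the same value of $S_{k-1}$ as $v$.

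Fix $h\ne1$ in $G$ and a maximal set $J\subset G$ with $J\cap hJ=\emptyset$. By maximality $G=J\cup hJ\cup h^{-1}J$, so $|G|/3\le|J|\le|G|/2$. We work on $\ell^2(\Z/p\Z)^{\otimes J}$. For $j\in J$, let $u_{hj}(x)$ and $u_j(x)$ act on the $j$-th factor by $\sigma^{\chi(x)}$ and $\tau^{\chi(x)}$ respectively. Put $u_i=1$ for all other $i$. Let $f\colon G\to\UU(n)$ be given by Lemma \ref{lem:int}.

Except for the $2|J|$ ordered pairs $(hj,j)$ and $(j,hj)$ with $j\in J$, the representations $u_i$ and $u_{i'}$ have commuting abelian ranges. For all these other pairs $u_iu_{i'}^*$ is a representation. Hence
\[
S_k(f)\ge1-2|J|/|G|^2\ge1-1/|G|.
\]
On the other hand, Lemma \ref{lem:int} and \eqref{eq:v} give $1-S_{k-1}(\Delta_hf)\ge2^{1-k}/3$. For $\tilde f=f\oplus1_{n'-n}$ with $n'\le2n$, it follows that $1-S_{k-1}(\Delta_h\tilde f)\ge2^{-k}/3$.

If $q$ has degree $k-1$, then $S_{k-1}(\Delta_hq)=1$. This quantity is the mean trace of a product of $2^k$ values of $q$ or $q^*$, each taken at a uniformly distributed point. Replacing $q$ by $\tilde f$ in one factor at a time gives
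\[
2^{-k}/3\le S_{k-1}(\Delta_hq)-S_{k-1}(\Delta_h\tilde f)\le2^k\,\E_x\|\tilde f(x)-q(x)\|_2.\qedhere
\]
\end{proof}

\appendix
\section{The inverse theorem for the \texorpdfstring{$U^2$}{U2}-norm}

The following lemma is a form of the results of Gowers and Hatami \cite{GH}. We include a proof, close in spirit to \cite{DOT}, in order to fix the constants.

\begin{lemma}\label{lem:GH}
Let $G$ be finite and let $f\colon G\to M_n\CC$ satisfy $\|f\|_\infty\le1$.
\begin{itemize}
\item[(a)] For $0<t\le1$ there are a unitary representation $\rho$ of dimension $m\le n/t$ and contractions $a,b$ with $\E_x\tr(f(x)^*a\rho(x)b)\ge S_2(f)-t$.
\item[(b)] If $S_2(f)\ge1-\eta$, then the conclusion of Theorem \ref{thm:inverse}(i) holds.
\item[(c)] For all unitary representations $\rho$ and contractions $a,b$ we have
\[
|\E_x\tr(f(x)^*a\rho(x)b)|\le S_2(f)^{1/4}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
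Write $\Tr$ for the unnormalized trace. On $\mathcal H=L^2(G;\CC^n)$, with the uniform probability measure, put $(T_f\xi)(x)=\E_yf(xy^{-1})\xi(y)$. This is a contraction that commutes with the right translations $(r_g\xi)(x)=\xi(xg)$. The operator $Q=T_fT_f^*$ has kernel $\E_gf(xg)f(x'g)^*$. So its eigenvalues $\mu_i\in[0,1]$ satisfy
\[
\sum_i\mu_i\le n,\qquad\sum_i\mu_i^2=nS_2(f).
\]
Define contractions $V,W\colon\CC^n\to\mathcal H$ by $(V\xi)(x)=f(x)\xi$ and $(W\xi)(x)=f(x^{-1})^*\xi$. Then $\E_gr_gVV^*r_g^*=Q$, and $W^*r_g\xi=(T_f\xi)(g)$ for $\xi\in\mathcal H$.

Let $P$ be the spectral projection of $Q$ for $[t,1]$ and let $m$ be its rank. Put $\rho=r|_{P\mathcal H}$, $a=W^*T_f^*|_{P\mathcal H}$ and $b=PV$. Then $a\rho(x)b\,\xi=(QPV\xi)(x)$. Since $QP$ commutes with all $r_g$,
\begin{equation}\label{eq:corr}
\E_x\Tr(f(x)^*a\rho(x)b)=\Tr(QPVV^*)=\Tr(Q^2P)=\sum_{\mu_i\ge t}\mu_i^2.
\end{equation}
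Part (a) follows, because $mt\le n$ and $\sum_{\mu_i<t}\mu_i^2\le tn$.

For (b), take $t=1/2$. Then
\begin{gather*}
m\le\sum_i(3\mu_i-2\mu_i^2)\le(1+2\eta)n,\\
\sum_{\mu_i\ge1/2}\mu_i^2\ge\sum_i(2\mu_i^2-\mu_i)\ge(1-2\eta)n.
\end{gather*}
Put $n'=\max(m,n)$. Enlarge $\rho$ to dimension $n'$ by a trivial summand, and pad $a$, $b$ and $f$ with zeros. A real linear functional on the unit ball of $M_{n'}\CC$ attains its maximum at a unitary. So we can replace first $a$ and then $b$ by unitaries without decreasing the real part of the left side of \eqref{eq:corr}. We obtain
\[
\E_x\|(f(x)\oplus0)-a\rho(x)b\|_2^2\le\frac{n+n'-2(1-2\eta)n}{n'}\le6\eta.
\]
Also $\|0\oplus1_{n'-n}\|_2^2\le2\eta$, and $(\sqrt6+\sqrt2)^2<15$. The representation $a\rho a^*$ and the unitary $w=ab$ are as required.

For (c), let $F(x)=a\rho(x)b$. Then $T_F=V_1V_2^*$, where $(V_1\xi)(x)=a\rho(x)\xi$ and $(V_2\xi)(x)=b^*\rho(x)\xi$. Both $V_1$ and $V_2$ are contractions of unnormalized Hilbert--Schmidt norm at most $\sqrt n$. Hence $T_F$ is a contraction of trace norm at most $n$, and its Schatten $4/3$-norm is at most $n^{3/4}$. By H\"older's inequality,
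\[
n\,|\E_x\tr(f(x)^*F(x))|=|\Tr(T_f^*T_F)|\le(nS_2(f))^{1/4}n^{3/4}.\qedhere
\]
\end{proof}

\end{document}
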